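# Core Percolation on Hypergraphs with Overlapping Hyperedges and the Domination Number of Sparse Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, with proofs, the core percolation associated with covering problems on random hypergraphs that have arbitrary degree and cardinality distributions and an extensive number of short loops. The ensemble contains both the uncorrelated hypergraphs, previously treated in mean field, and the neighborhood hypergraphs that encode the minimum dominating set problem. On Erdős–Rényi graphs we show that a minimum dominating set can be found in polynomial time below mean degree $c^*\approx2.689$, where an extensive core emerges, and we give its size explicitly. The previous limit was $2.41$. We also prove that a broad class of heavy-tailed distributions never produces an extensive core.

---

A hypergraph is a family of subsets, called hyperedges, of a set of vertices. The minimum hyperedge cover (MHC) problem asks for the fewest hyperedges that together contain every vertex. Exchanging vertices and hyperedges gives the minimum vertex cover (MVC) problem. Choosing drug combinations, train stations or sensor positions leads to problems of this kind. Sensor placement is an instance of the minimum dominating set (MDS) problem, in which every node of a graph must be selected or adjacent to a selected node. All three problems are NP-hard.

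Typical instances can nevertheless be easy. On Erdős–Rényi (ER) graphs, greedy leaf removal (GLR) solves the MVC problem up to mean degree $e$ [1,2]. The analysis has been extended to arbitrary degree distributions [3,4] and to uniform hypergraphs [5]. Coutinho, Zhou and Liu [6] generalized GLR through two rules that also appear in Weihe's work on data reduction [7]. For the MHC problem they read as follows.

*(Rule-1)* Delete a hyperedge that is contained in another.

*(Rule-2)* Delete a vertex $v$ if some other vertex lies only in hyperedges containing $v$.

When neither rule applies, each vertex with its own singleton hyperedge is covered trivially, and the rest is the *core*. Ref. [6] derived mean-field equations for the core of uncorrelated random hypergraphs. It also found that real hypergraphs have small cores, and that the rules work well on real MDS instances.

In an uncorrelated hypergraph, however, two hyperedges almost never share two vertices. The rules then act only through singleton hyperedges and vertices of degree one. Their additional power comes from overlaps, which that theory does not describe. For the MDS problem, where overlaps are everywhere, the best theory we know of is that of Zhao, Habibulla and Zhou [8]. It treats a weaker procedure, which leaves an extensive core on ER graphs above mean degree $2.41$. A zero-temperature cavity study reported the same limit for its warning propagation [9]. Here we solve the core percolation of the full rules on an ensemble that includes these overlaps.

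Let $G$ be a simple graph and $T$ a set of its nodes, called *targets*. Define a hypergraph $\mathcal H(G,T)$ with vertex set $T$ and one hyperedge $h_u$ for each node $u$, consisting of the targets among $u$ and its neighbors. If all nodes are targets, its MHC problem is the MDS problem of $G$. If $G$ is the incidence graph of a hypergraph and $T$ is its vertex side, we recover that hypergraph together with singleton hyperedges. These are redundant except at vertices of degree zero.

Consider a ring formed by one non-target and six targets $v_1,\dots,v_6$. It has no leaf, so the procedure of [8] cannot start. Yet Rule-1 deletes $h_{v_1}\subset h_{v_2}$. Both remaining hyperedges of $v_2$ contain $v_3$, so Rule-2 deletes $v_3$. The same steps delete $v_6$, the ring opens, and we obtain the optimal cover $\{h_{v_2},h_{v_5}\}$.

To describe such cascades we use the three labels of the classical domination algorithm for trees [10]: bound ($B$), required ($R$) and free ($F$). A node $u$ computes its label toward a neighbor $v$ from its *inputs*, the labels it receives from its other neighbors:

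$$
u\to v=\begin{cases}R&\text{if some input is }B,\\ B&\text{if }u\in T\text{ and all inputs are }F,\\ F&\text{otherwise.}\end{cases}\tag{1}
$$

We apply Eq. (1) to sets of labels. The *message* $\sigma_{u\to v}$ starts as $\{B,R,F\}$ if $u$ is a target and as $\{R,F\}$ otherwise. In each round it becomes the set of outputs attainable by choosing one label from each input. Messages only shrink, so they converge.

Call a target *open* if all messages it receives contain $F$, at least two differ from $\{F\}$, and at least one contains $R$. Call an edge *tied* if it carries $\{B,R\}$ in both directions. Using the final messages, let

$$
\kappa(G,T)=\#\{\text{open targets}\}+\#\{\text{tied edges}\}.\tag{2}
$$

The core always has at most $\kappa$ vertices, and it has exactly $\kappa$ if $G$ has no cycle of length three or four (see Supplementary Information, SI, Sec. I).

Now take $N$ targets. Each is attached to $k$ non-targets and linked to $\ell$ other targets, with joint distribution $P_{\rm n}(k,\ell)$. The non-targets are ordinary hyperedges, with cardinality distribution $P_{\rm h}(j)$ of mean $d$. Half-edges of each type are paired uniformly. Every link $uv$ creates a short loop, since both $h_u$ and $h_v$ contain $u$ and $v$. We assume that the empirical distributions converge together with their means.

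Define $g(x,y)=\sum P_{\rm n}(k,\ell)x^ky^\ell$, $g_1=\partial_xg/\langle k\rangle$, $g_2=\partial_yg/\langle\ell\rangle$, $g_{\rm h}(x)=\sum P_{\rm h}(j)x^j$ and $Q=g_{\rm h}'/d$. A superscript $-$ denotes the probability that a message consists of a given label alone, and $+$ the probability that it contains that label. We write $b^\pm,r^\pm,f^\pm$ for $B,R,F$ on links, $\alpha^\pm$ for $B$ sent to a non-target, and $\delta^\pm$ for $R$ sent by one. For independent inputs, Eq. (1) gives

$$
\begin{aligned}
\alpha^\pm&=g_1(1-\delta^\mp,f^\pm), &\delta^\pm&=1-Q(1-\alpha^\pm),\\
b^\pm&=g_2(1-\delta^\mp,f^\pm), & r^\pm&=1-g_2(1,1-b^\pm),
\end{aligned}\tag{3}
$$

$$
f^\pm=g_2(1,1-b^\mp)-g_2(1-\delta^\pm,\,1-b^\mp-r^\pm).\tag{4}
$$

Equations for an absent edge type are dropped. *The solution* means the limit of iteration started with all minus variables at $0$ and all plus variables at $1$. It is *determinate* if each plus variable equals its minus variable. It is *stable* if the Jacobian of the iteration there has spectral radius below one.

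With $\varphi=1-r^+-b^-$, the density of the objects in Eq. (2) is

$$
\begin{aligned}
s={}&g(1-\delta^-,f^+)-g(1-\delta^+,\varphi)-\langle k\rangle\alpha^-(\delta^+-\delta^-)\\
&-\langle\ell\rangle b^-(f^+-\varphi)+\tfrac12\langle\ell\rangle(1-f^+-r^--b^-)^2 .
\end{aligned}\tag{5}
$$

The first term requires $F$ in all received messages. The second removes the case in which none contains $R$, and the next two remove the remaining cases in which only one differs from $\{F\}$. The last counts tied edges.

***(Result-1)*** *The following hold with high probability (whp) as $N\to\infty$.*

*(i) The core has at most $(s+o(1))N$ vertices.*

*(ii) If the solution is determinate, then $s=0$ and the MHC has size $(\gamma+o(1))N$, where*

$$
\begin{aligned}
\gamma={}&g(1-\delta,f)+\tfrac12\langle\ell\rangle b^2+1-g(1,1-b)-b\,\partial_yg(1,1-b)\\
&+\frac{\langle k\rangle}{d}\left[1-g_{\rm h}(1-\alpha)-\alpha g_{\rm h}'(1-\alpha)\right].
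\end{aligned}\tag{6}
$$

*(iii) If the solution is stable and the fourth moments of the degrees converge to finite limits, the core has $(s+o(1))N$ vertices.*

*(iv) Under the hypotheses of both (ii) and (iii), the core size is bounded in probability, and an exact MHC is found in polynomial time.*

Without links, Eqs. (3) and (5) reduce to Eqs. (1)–(5) of [6], with $(\alpha,\beta,\delta,\epsilon)=(\alpha^-,1-\alpha^+,\delta^-,1-\delta^+)$. Part (iii) therefore proves that mean-field solution under the stated hypotheses, and the MVC version follows by duality.

Without non-targets we obtain the MDS problem for an arbitrary degree distribution. For ER graphs of mean degree $c$, define $x_0$ and $C$ by

$$
x_0=c\,e^{-x_0-c(1-e^{-x_0})},\qquad C(t)=\frac{e^t(1+t^2)}{t(1+t)}.\tag{7}
$$

***(Result-2)*** *The equation $c=C(x_0)$ has a unique root $c^*\approx2.689$. For $c\le c^*$, whp the core has $o(N)$ vertices and the domination number is*

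$$
N\left[1-(1+x_0)e^{-x_0}+\frac{x_0}{c}+\frac{x_0^2}{2c}\right]+o(N).\tag{8}
$$

*For $c<c^*$ an exact MDS is found whp in polynomial time. For every $c>c^*$ the core is whp extensive. Just above $c^*$, its relative size lies between two positive constant multiples of $c-c^*$.*

The transition is thus continuous with critical exponent one, and $c^*$ is the exact threshold of the two rules.

Ref. [6] also observed that randomizing real hypergraphs at fixed degrees leaves no core. For power-law graphs, absence of a core was found in mean field in [3,8]. A simple condition guarantees it for all three problems.

***(Result-3)*** *Whp the core has $o(N)$ vertices in each of these cases:*

- *the MHC problem on an uncorrelated hypergraph with $kP_{\rm n}(k)$ nonincreasing for $k\ge1$, whatever the cardinality distribution;*
- *the MVC problem on an uncorrelated hypergraph with $jP_{\rm h}(j)$ nonincreasing for $j\ge1$, whatever the degree distribution;*
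- *the MDS problem on a random graph whose degree distribution has $\ell P(\ell)$ nonincreasing for $\ell\ge1$.*

This includes every pure power law of finite mean, and every power law of exponent at least one with an exponential or sharp cutoff. The mean degree may be arbitrarily large.

Overlaps and broad distributions are therefore two separate mechanisms that make cores small, and both can be treated exactly. We have not determined the domination number above $c^*$, and equality in Eq. (5) is proved only for stable or determinate solutions. Real hypergraphs also have larger overlaps than ours, which are a natural next case to study.

---

# Supplementary Information

## Organization

Sec. I relates the core to the messages on any graph. Sec. II proves parts (i) and (ii) of Result-1, and Sec. III proves parts (iii) and (iv). Secs. IV and V prove Result-2 and Result-3.

We use three standard properties of random pairings [11]:

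- The empirical law of neighborhoods of any fixed radius converges to that of the size-biased branching process.
- With convergent second moments, the graph is simple with probability bounded away from zero. In that case we condition on simplicity. Otherwise we erase loops and repeated edges, which affects $o(N)$ edges.
- An ER graph conditioned on its degrees is a uniform simple graph with those degrees, and its degree moments converge to the Poisson ones.

## I. Relation between the core and the messages

Empty hyperedges are discarded throughout. Two available deletions commute, unless they remove two hyperedges with the same vertices or two vertices with the same hyperedges. In that case they give isomorphic results. By induction on size, the final hypergraph is unique up to isomorphism. Each deletion preserves the optimum, and an optimal cover of the reduced hypergraph gives one of the original.

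### A. Four moves on the graph

To *mark* a node is to remove it from $T$. A neighbor $w$ of $u$ is *strong* for $u$ if $w$ has a target neighbor other than $u$.

- *(Move-1)* Delete an edge between two non-targets.
- *(Move-2)* Delete a non-target of degree at most one.
- *(Move-3)* If a target $u$ has a single neighbor $v$, select $h_v$, mark all neighbors of $v$, and delete $u$ and $v$. An isolated target is selected and deleted.
- *(Move-4)* Suppose no earlier move applies. If $u,v$ are adjacent targets and $u$ has no strong neighbor except possibly $v$, mark $v$.

Moves 1–3 are those of [8]. All four preserve the core. Move-1 does not change $\mathcal H$, and Move-2 is Rule-1. In Move-3, Rule-1 deletes $h_u$ and Rule-2 reduces $h_v$ to $\{u\}$. In Move-4, Rule-1 deletes $h_w\subseteq h_u$ for every neighbor $w\ne v$ of $u$, and Rule-2 then deletes $v$. Marking $v$ first and deleting these $h_w$ gives the same hypergraph.

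Call an instance *terminal* if no move applies. Then every node has degree at least two, and every non-target neighbor is strong. Moreover, a target $u$ with a target neighbor $v$ has a strong neighbor other than $v$.

Suppose a terminal instance has no cycle of length three or four. If $w$ is strong for a target $u$, then $h_w$ contains two neighbors of $w$ and lies in no other hyperedge. If $u$ has two strong neighbors $w,w'$, then $h_w\cap h_{w'}=\{u\}$. Otherwise it has exactly one strong neighbor $w$, necessarily a non-target, and a target neighbor $v$ with $h_v=\{u,v\}$. Then $h_u$ is maximal and $h_u\cap h_w=\{u\}$.

Each target is thus the only common vertex of two distinct maximal hyperedges. After Rule-1 is exhausted, Rule-2 does not apply, so all targets belong to the core.

### B. The moves leave exactly $\kappa$ targets

The final messages are the largest family of sets fixed by the update, and none is empty. In a terminal instance they are given by:

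- $B\in\sigma_{u\to v}$ iff $u\in T$;
- $R\in\sigma_{u\to v}$ iff $u$ has a target neighbor other than $v$;
- $F\in\sigma_{u\to v}$ iff $u\notin T$ or $u$ has a strong neighbor other than $v$.

These conditions are necessary at any fixed point. By the properties of terminal instances, the sets they define are never $\{B\}$, and those received by targets contain $F$. Hence they form a fixed point. Every target is open and no edge is tied, so $\kappa=|T|$. It remains to show that the moves conserve $\kappa$.

A non-target responds only to whether its inputs are $B$, and it never sends $B$. So Move-1 changes no surviving message. Move-2 removes an input $\{F\}$, which has no effect. In Move-3, $v$ receives $\{B\}$ and sends $\{R\}$ to its other neighbors, which has the same effect as marking them. None of the deleted or marked nodes was open, and no deleted edge was tied.

In Move-4, let $w$ range over the neighbors of $u$ other than $v$. These are targets, and their other neighbors $y$ are non-targets. Hence $y\to w$ is never $B$, $w\to u$ is never $R$, and $u\to v$ is never $F$. We may start the iteration with these restrictions imposed, both before and after marking $v$. Eq. (1) then shows:

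- The outputs of $v$ toward neighbors other than $u$ do not depend on the marking, because they have an input $B$ or $R$.
- Whether $v\to u$ is $R$ does not depend on the marking.
- $u\to w$ is $F$ iff $v\to u$ is $R$ and no other $w'\to u$ is $B$.
- Whether $w\to y$ is $B$ depends on $u\to w$ only through whether that label is $F$.
- The outputs of $y$ depend on $w\to y$ only through whether that label is $B$.

By induction on rounds, marking $v$ can change only $\sigma_{v\to u}$, $\sigma_{u\to w}$ and $\sigma_{w\to y}$. Even there it preserves whether $R$, $F$ and $B$, respectively, are possible and whether they are certain.

Now compare the terms of $\kappa$. The node $v$ is open in neither instance. The only affected edge that can be tied is $uv$. The node $w$ is open iff all its received messages contain $F$ and two differ from $\{F\}$, since one of those two comes from some $y$ and so contains $R$. This condition is preserved.

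Finally, in both instances the node $u$ and the edge $uv$ contribute at most one in total. They contribute one exactly when $\sigma_{u\to v}=\{B,R\}$ and $R$ is possible but not certain in $\sigma_{v\to u}$. This condition is also preserved. Hence $\kappa$ is conserved, which proves the statement following Eq. (2).

### C. Short cycles of $G$

**Lemma 1.** *There is a set $Z$ of targets, each within distance four of a cycle of length at most four, such that the core has at least $\kappa(G,T\setminus Z)$ vertices.*

*Proof.* Fix a complete run of the two rules. From a vertex $v$, follow the vertices that justified successive deletions until reaching a survivor $\tau(v)$. Every surviving hyperedge containing $\tau(v)$ originally contained $v$, so the two are within distance two.

Let $Z_0$ be the targets on cycles of length at most four, and put $Z=\tau^{-1}(\tau(Z_0))$. If $Z$ is removed at the start, all remaining deletions of the run stay valid. So the core of $\mathcal H(G,T\setminus Z)$ has no more vertices than the original core. In this instance Move-1 destroys all short cycles, so its core has exactly $\kappa(G,T\setminus Z)$ vertices. ∎

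## II. Upper bound on the core and size of the cover

*Part (i).* Let $\kappa_t$ be Eq. (2) evaluated on the messages of round $t$. A target that is finally open is open at round $t$. Suppose an edge $uv$ is tied finally but not at round $t$. Then one of its messages, say $u\to v$, is $\{B,R,F\}$ at round $t$. The other messages received by $v$ contain $F$, and one contains $B$, so $v$ is open at round $t$. It is not finally open and lies on no other tied edge.

Thus $\kappa\le\kappa_t$. Local convergence gives the limit of $\kappa_t/N$, and this limit tends to $s$ as $t\to\infty$.

*Part (ii).* First suppose all final messages are singletons. We claim that the MHC has size

$$
\Phi=\#\{\text{targets receiving only }F\}+\#\{\text{edges with }B\text{ both ways}\}+\#\{\text{nodes receiving at least two }B\}.
$$

The moves keep the messages singletons. Since $\kappa=0$, they remove all targets, and then $\Phi=0$. The MHC size is the number of applications of Move-3, so it suffices to follow $\Phi$ through the moves.

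Moves 1 and 2 preserve $\Phi$. In Move-3, the label $v\to u$ is $F$, $B$ or $R$. Accordingly exactly one of $u$, $uv$ and $v$ contributes, and $\Phi$ falls by one. An isolated target also contributes one.

Move-4 changes a message only if $v\to u$ was $B$, in which case it becomes $F$. Let $j$ be the number of nodes $w$ sending $B$ to $u$. Before the move there is one contribution, from $uv$ if $j=0$ and from $u$ otherwise. Afterwards there is again one: from $u$ if $j=0$, from an edge $uw$ if $j=1$, and from $u$ if $j\ge2$. No node $w$ contributes in either instance, and all other terms are unchanged. This proves the claim.

For a determinate solution, local convergence shows that only $o(N)$ edges carry a final message that is not a singleton. Delete those edges. Replace each lost input by one of its labels: add nothing for $F$, mark the receiver for $R$, and attach a target leaf for $B$.

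By monotonicity all final messages of the new instance are singletons, and those on retained edges are unchanged. Each modification alters the optimum and $\Phi$ by $O(1)$. The density of $\Phi$ on the limiting tree is Eq. (6). ∎

## III. Convergence of the messages

Local convergence describes only a bounded number of rounds, so we must exclude a late avalanche. For related stability results on warning propagation, see [12].

For each label $X$, consider two *facts* about a message: $X$, meaning $\sigma=\{X\}$, and $\bar X$, meaning $X\notin\sigma$. Eq. (1) is equivalent to the following monotone rules at a node $u$.

| Fact | Condition on the inputs |
|---|---|
| $R$ | some input has $B$ |
| $\bar R$ | all have $\bar B$ |
| $B$ | $u\in T$ and all have $F$ |
| $\bar B$ | $u\notin T$, or some input has $\bar F$ |
| $F$ | all have $\bar B$, and either $u\notin T$ or some input has $R$ |
| $\bar F$ | some input has $B$, or $u\in T$ and all have $\bar R$ |

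On messages sent to non-targets we record only $B$ and $\bar B$. A message is *decided* if its recorded facts leave no ambiguity.

Make each target a *seed* independently with probability $p\ge0$. Seeds emit all six facts. The implications $X\Rightarrow\bar Y$ for $Y\ne X$ are still preserved, and they suffice to derive Eqs. (3) and (4).

Let $z$ list the minus variables and the complements of the plus variables. It evolves by a map $\Psi_p$, in which each coordinate for a message sent by a target is $p+(1-p)\Psi_0$. The domain $\mathcal D$ is the part of the unit cube where the link coordinates obey $z_X\le z_{\bar Y}$. It is convex and closed under coordinatewise maxima. On it $\Psi_p$ is continuously differentiable with nonnegative partial derivatives. Let $z(p)$ be the least fixed point and $J$ the Jacobian there.

**Lemma 2.** *Assume convergent fourth moments, and let $J$ have spectral radius below one.*

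*(a) For every $\eta>0$ there is $t_0$ such that whp at most $\eta N$ messages change after round $t_0$.*

*(b) If $p=0$ and the solution is determinate, the number of undecided final messages is bounded in probability.*

*Proof.* We may work in the unconditioned pairing. The maximum degree is $D=O(N^{1/4})$.

A *cut configuration* is obtained by deleting polylogarithmically many nodes, leaving $(1+o(1))N^{2/3}$ uniformly chosen half-edges of each type *loose*, and pairing the rest uniformly. If we delete a few more nodes and loosen their partners, we again get a cut configuration. By exchangeability, given the new configuration, the newly loosened half-edges are a uniform sample of its loose ones. All estimates below are uniform over the cut configurations that occur.

*Step 1: no avalanche within $t_1=\lceil\ln^2N\rceil$ rounds.* Stability gives a positive vector $\mathbf v$ and $\lambda<1$ such that, for all small $\varepsilon$ and all $z'\in\mathcal D$,

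$$
z'\le z(p)+\varepsilon\mathbf v\ \Longrightarrow\ \Psi_p(z')\le z(p)+\lambda\varepsilon\mathbf v.\tag{S1}
$$

To see this, replace $z'$ by $\max(z',z(p))$ and use continuity of the Jacobian.

Feed all facts into the loose half-edges. Let $\hat z_t$ be the frequencies of the facts sent out through them at round $t$. Let $q_t$ bound the probability that $\hat z_t\not\le z(p)+\varepsilon\mathbf v$, so that $q_0=0$.

Sample $n=\lceil\ln^4N\rceil$ loose half-edges of each type and delete their nodes. If $\hat z_t$ violates the bound, then with probability at least $1/2$ some sample frequency exceeds its coordinate in $z(p)+\frac{1+\lambda}2\varepsilon\mathbf v$.

On the other hand, the deleted nodes are a size-biased sample. By monotonicity, their inputs are dominated by the round-$(t-1)$ outputs of the new configuration through the newly loosened half-edges, which are a uniform sample. Each draw has conditional probability $o(1)$ of meeting a repeated node, another loose half-edge, or an edge between sampled nodes. If the new configuration obeys the bound, Eq. (S1) and Azuma's inequality show that the excess has probability $e^{-\Omega(n)}$. Hence

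$$
q_t\le2q_{t-1}+e^{-\Omega(n)} .
$$

The induction deletes $O(nt_1)$ nodes and loosens $o(N^{2/3})$ half-edges, so it stays among cut configurations. It shows that $q_{t_1}$ is smaller than any power of $1/N$.

*Step 2: most loose half-edges are settled.* For a lower bound on the facts, run $t_0$ rounds with only initial messages fed into loose half-edges and emitted by nodes of degree above $K$. Switching two edges changes boundedly many outputs. By Azuma's inequality, the empirical law of the loose outputs is close to its tree law, except with probability $e^{-\Omega(N^{1/3})}$.

For (a), call a loose half-edge *settled* if this lower output equals its round-$t_1$ output in Step 1. For (b), call it settled if the lower output is decided. Given $\eta'>0$, take $\varepsilon$ small and $K,t_0$ large. Outside an event of superpolynomially small probability, all but a fraction $\eta'$ are settled, and the law of their outputs is within $\eta'$ of the fixed-point law.

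*Step 3: active paths are short.* For (a), call a self-avoiding directed path *active* if its successive messages change in successive rounds between $t_0+1$ and $t_1$. For (b), call it active if all its final messages are undecided.

Generate a path of length $O(\ln N)$ backwards, delete its nodes, and cut random edges to obtain a cut configuration. The side inputs of the path are a uniform sample of loose outputs. A settled side input is constant over the relevant rounds.

Divide the path into blocks of $j_0$ nodes. If all side inputs of a block are settled, it can be active only if it maps some pair of nested fact sets to distinct outputs. Write the difference of this pair as a vector $\mathbf a$. By the chain rule, $J^{j_0}\mathbf a$ gives, for each fact, the expected number of positions at depth $j_0$ in the tree where the substitution creates that fact at the root. So the expected number of such blocks behind an edge is $O(\|J^{j_0}\|)$.

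Fix $j_0$ to make this less than $1/4$. Then choose $\eta'$ so small that the error in the input law, the unsettled inputs and the side edges returning to the path add less than $1/4$. This is possible because the squared degrees are uniformly integrable.

Multiplying over blocks, the expected number of active paths of length $j=O(\ln N)$ is $O(N2^{-j/j_0})$. The exceptional event of Step 2 is negligible, since the expected number of all such paths is polynomial in $N$. The bound also holds jointly for two disjoint paths, and exempting a bounded number of blocks costs a constant factor. In particular, for a large constant $A$, whp no active path has length $L=\lceil A\ln N\rceil$.

*Step 4: conclusion.* An undecided message has an undecided input. Trace these backwards until a node repeats. Whp this gives an active path of some length $j<L$ and an edge closing onto it. Requiring that edge multiplies the expected count by $O(j/N)$, since third moments are bounded. The expected total is $\sum_jO(j2^{-j/j_0})=O(1)$, which proves (b).

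For (a) we use a bicycle argument in the manner of Chvátal and Reed [13]. A change at round $t_1$ can be traced backwards along a non-backtracking walk of length $t_1-t_0\gg L$. The walk uses each directed edge at most six times. It repeats a node within $L$ steps, leaves the edges already seen within $O(L)$ further steps, and meets a known node again within another $L$.

This gives two active paths and two closing edges. Each closing edge has probability $O(LD/N)$, and the second path has $O(LD)$ possible starts. The expected number of such structures is $O(L^3D^3/N)=o(1)$. Hence whp nothing changes from round $t_1$ on.

Finally, cut $N^{2/3}$ random edges of each type. They are a uniform sample, and their settled messages do not change between rounds $t_0$ and $t_1$. Taking $\eta'$ small proves (a). ∎

*Proof of part (iii).* Take $Z$ from Lemma 1. With bounded third moments, the expected number of nodes within distance four of a short cycle is bounded. So $|Z|$ is bounded in probability.

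If all nodes of $Z$ are seeds, the final facts of $(G,T\setminus Z)$ are contained in those of the seeded process. Given $G$, this event has probability $p^{|Z|}$. For fixed $p>0$, conditioning on it therefore preserves statements that hold whp.

For small $p$, Eq. (S1) at $p=0$ shows that $z(p)$ is close to $z(0)$, and hence stable. By Lemma 2(a), the final fact frequencies of $(G,T\setminus Z)$ exceed $z(0)$ by arbitrarily little. Conversely, they include the round-$t$ facts of $(G,T)$, except on the $o(N)$ edges within distance $t$ of $Z$.

For large $t$, the two families of messages thus agree on all but an arbitrarily small fraction of edges. So $\kappa(G,T\setminus Z)/N\to s$, and Lemma 1 together with part (i) gives the claim. ∎

*Proof of part (iv).* Every term of $\kappa$ requires an undecided message, so $\kappa$ is bounded in probability by Lemma 2(b). Dynamic programming over subsets of the core vertices completes the cover in time $2^\kappa N^{O(1)}$. ∎

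## IV. Dominating sets on Erdős–Rényi graphs

Here $g_2(\cdot,t)=e^{-c(1-t)}$. Define the increasing function

$$
E(t)=\ln(t/c)+t+c(1-e^{-t}),
$$

whose zero is $x_0$. Equations (3) and (4) have a unique *symmetric* fixed point, with plus equal to minus. It has $cb=x_0$ and $cr=y_0:=c(1-e^{-x_0})$. At this point Eq. (6) becomes Eq. (8).

The function $\ln C$ is convex on $(0,1]$, since

$$
(\ln C)''=\frac1{t^2}+\frac1{(1+t)^2}+\frac{2(1-t^2)}{(1+t^2)^2}>0 .
$$

Its slope is $-0.762\ldots$ at $0.52$ and $-0.077\ldots$ at $0.7$, and $C(0.7)=2.521\ldots$. Hence $C$ decreases on $(0,0.7]$, and the tangent at $0.7$ gives $C>2.5$ on $(0,0.76]$.

### A. Critical point

Put $w=ce^{-x_0}$. Perturb the symmetric point by $b^\pm=b\pm\tilde b$, and likewise for $r$ and $f$. To first order,

$$
(\tilde b,\tilde r,\tilde f)\mapsto\big(x_0\tilde f,\ w\tilde b,\ (w-x_0)\tilde b+x_0\tilde r\big),
$$

where $w-x_0=cf>0$. The Perron vector of this map gives a positive eigenvector of the full Jacobian. The spectral radius $\lambda$ therefore solves $\lambda^3=x_0(w-x_0)\lambda+x_0^2w$. It follows that $\lambda-1$ has the sign of $c-C(x_0)$.

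We show that this sign changes once. We have $x_0(e^{x_0}-1)=y_0e^{-y_0}$ and $c=y_0+x_0e^{y_0}$. Thus $x_0<0.53$. Also $y_0$ determines $c$, so it increases with $c$. For $c\le2.68$ we get $c<C(0.53)<C(x_0)$.

For larger $c$ we have $y_0>1$, so $x_0$ decreases with $y_0$. The sign in question is that of

$$
y_0-\frac{1+x_0^2}{1+x_0}\cdot\frac{e^{x_0}-1}{x_0}.
$$

While $x_0\ge1/2$, both factors increase with $x_0$, so this expression has slope at least one in $y_0$. Once $x_0<1/2$, we have $y_0>1.5$ and the product is below $1.3$. There is therefore exactly one zero $c^*$, and it is simple.

At $c=2.7$ we have $E(0.526)<0$ and $C(0.526)<2.7$, so $c^*<2.7$. The root has $x_0\approx0.5273$, $y_0\approx1.1019$ and $c^*\approx2.689$.

### B. No core below the critical point

Linear stability does not exclude an earlier discontinuous transition. The next lemma does.

For the solution, write $x=cb^-$, $X=cb^+$, $y=cr^-$ and $Y=cr^+$. Set

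$$
u=\tfrac12(X+x),\quad \Delta=\tfrac12(X-x),\quad m=\sqrt{xX},\quad a=u-m .
$$

**Lemma 3.** *If $c\le2.7$ and $x<X$, then $\ln c\ge\ln C(x_0)+0.02\,a$.*

*Proof.* Let $\xi=c(1-r^+-f^-)$ and $\zeta=c(1-r^--f^+)$. Then $\xi/c$ is the probability of $\{B\}$ or $\{B,F\}$, and $\zeta/c$ is that of $\{B\}$ or $\{B,R\}$. In particular $\zeta\ge x$ and $\nu:=(\xi+\zeta)/2\le u$. Equations (3) and (4) read

$$
\begin{gathered}
y=c(1-e^{-x}),\qquad Y=c(1-e^{-X}),\\
\xi=ce^{-X-y},\quad\zeta=ce^{-x-Y},\quad x=ce^{-Y-\xi},\quad X=ce^{-y-\zeta}.
\end{gathered}
$$

Put $\theta=\frac12\ln(X/x)$, $\rho=\frac12\ln(\xi/\zeta)$ and $n=\sqrt{\xi\zeta}$. Taking ratios and products gives

$$
ce^{-u}\sinh\Delta=\Delta+\rho,\qquad \theta=\Delta+\rho+n\sinh\rho,\qquad n=me^{\nu-u},\tag{S2}
$$

$$
E(m)=m-\nu-ce^{-u}(e^a-\cosh\Delta).\tag{S3}
$$

*Preliminary bounds.* Using $\zeta\ge x$, $x/(e^x-1)\le e^{-x/2}$ and $y\le cx$, we find

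$$
m^2\le cxe^{-x-y}=\frac{x}{e^x-1}\,ye^{-y}\le ye^{-y(1+1/5.4)}<0.56^2 .
$$

Since $e^{-c}\le b^-\le b^+\le1$, we have $\theta\le1.35$. Hence $u=m\cosh\theta<1.16$. The logarithmic mean $\mu=\Delta/\theta$ obeys $\mu\le m+a/3<0.76$, because $\sinh\theta/\theta\le(2+\cosh\theta)/3$.

*A lower bound on $c$.* Since $\mu<1$, Eq. (S2) gives $0<\rho<\theta$. Convexity of $\sinh$ and $n\le m$ give $n\sinh\rho\le\mu\rho$. Therefore

$$
\Delta+\rho\ge\Delta\,\frac{1+\mu^2}{\mu(1+\mu)} .
$$

Use $\sinh\Delta\le\Delta e^{\Delta^2/6}$, $\Delta^2=a(u+m)$ and $u-\mu\ge2a/3$ in the first identity of Eq. (S2). This yields

$$
\ln c\ge\ln C(\mu)+\frac{4-u-m}{6}\,a.\tag{S4}
$$

The coefficient of $a$ exceeds $0.38$, and $C(\mu)>2.5$. Hence $c>2.5$ and $a<\ln(1.08)/0.38<0.203$. It follows that $u<0.763$ and $u+m<1.323$, so the coefficient in fact exceeds $0.446$.

*An upper bound on $\mu$.* From $\nu\ge n\ge m(1+\nu-u)$ we get

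$$
m-\nu\le \frac{ma}{1-m}<1.273\,a .
$$

Moreover $e^a-\cosh\Delta\ge e^a-e^{\Delta^2/2}\ge a-\Delta^2/2>0.338a$, and $ce^{-u}>1.165$. By Eq. (S3), $E(m)<0.88a$. On $(0,0.56]$ we have $E'=1/t+1+ce^{-t}>4.2$. Thus $m<x_0+0.21a$, and $\mu<x_0+0.544a$.

The quantity $E(0.52)$ is convex in $c$ and negative at $c=2.5$ and $c=2.7$. Hence $x_0>0.52$. The slope bounds for $\ln C$ now give

$$
\ln C(\mu)\ge\ln C(x_0)-0.77\cdot0.544\,a\ge\ln C(x_0)-0.42\,a .
$$

Inserting this in Eq. (S4) proves the lemma. ∎

For $c\le c^*$, Lemma 3 forces $x=X$, so the solution is determinate. It is stable when $c<c^*$. Parts (i), (ii) and (iv) of Result-1 give the corresponding statements of Result-2.

### C. The core above the critical point and its exponent

Let $c>c^*$. Let $z_{\rm s}$ be the symmetric point and $\mathbf v$ its positive eigenvector. Since $\lambda>1$, for small $\varepsilon$ every coordinate satisfies

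$$
\Psi_0(z_{\rm s}-\varepsilon\mathbf v)<z_{\rm s}-\varepsilon\mathbf v .
$$

The same holds for $\Psi_p$ when $p$ is small. So $z(p)\le z_{\rm s}-\varepsilon\mathbf v$, and $b^+-b^-$ stays bounded away from zero as $p\downarrow0$.

The function $z(p)$ is monotone, hence differentiable for almost every $p$. At such a small $p$,

$$
z'(p)=Jz'(p)+\mathbf 1-\Psi_0(z(p)),
$$

and $\mathbf 1-\Psi_0(z(p))$ is strictly positive. Thus $Jz'(p)<z'(p)$ with $z'(p)>0$. The spectral radius of $J$ is below one, and Lemma 2(a) applies.

Consider a non-seed with exactly two inputs. Suppose the first lacks both $B$ and $\bar B$, which has probability at least $b^+-b^-$. Suppose the second lacks $\bar R$, which has probability $r^+\ge y_0/c$. Then the output lacks both $\bar R$ and $\bar F$.

When all nodes of $Z$ are seeds, a target of degree two outside $Z$ that receives two such messages is open in $(G,T\setminus Z)$. Arguing as for part (iii), and letting $p\downarrow0$, the relative core size is whp at least

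$$
\text{const}\cdot(b^+-b^-)^2>0,\tag{S5}
$$

evaluated at $z(0^+)$. The constant is locally uniform in $c$.

Now let $c\downarrow c^*$. Lemma 3 gives $\Delta^2=O(c-c^*)$ at $z(0)$. Each term of $\kappa$ needs two undecided messages, and each has probability $O(\Delta)$ on the tree. Hence $s=O(c-c^*)$.

The fixed point $z(0^+)$ lies between $z(0)$ and $z_{\rm s}$, and it also obeys Eqs. (S2) and (S3). Expanding Eq. (S2) there gives $m,n,\nu=u+O(\Delta^2)$ and $c=C(u)+O(\Delta^2)$. Equation (S3) gives $u=x_0+O(\Delta^2)$. Therefore $c-C(x_0)=O(\Delta^2)$.

Since the zero at $c^*$ is simple, $\Delta^2\ge\text{const}\cdot(c-c^*)$ at $z(0^+)$. Equation (S5) gives the matching lower bound and completes the proof of Result-2. ∎

## V. Broad distributions

Let $W(x)=\sum_jq_jx^j$ be the excess degree generating function. The hypothesis says that $q_j$ is nonincreasing. Then

$$
(1-x)W(x)=q_0-\sum_{j\ge1}(q_{j-1}-q_j)x^j
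$$

is strictly decreasing on $[0,1]$.

For uncorrelated hypergraphs, $\alpha^\pm=W(1-\delta^\mp)$. If $\delta^+>\delta^-$, this monotonicity gives $\delta^+\alpha^->\delta^-\alpha^+$. But $1-Q(1-\alpha)$ is concave and vanishes at zero, so $\delta^+\alpha^-\le\delta^-\alpha^+$. The solution is therefore determinate. The MVC statement follows by duality.

For dominating sets, $b^\pm=W(f^\pm)$. If $f^+>f^-$, then

$$
(1-f^-)\,b^->(1-f^+)\,b^+ .
$$

A message other than $\{F\}$ contains $R$ or $B$, so $1-f^-\le r^++b^+$. Similarly $1-f^+\ge r^-+b^-$. Substituting gives $r^+b^->r^-b^+$, which contradicts the concavity of $1-W(1-b)$. The solution is again determinate, and parts (i) and (ii) of Result-1 give Result-3. ∎
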